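\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\\}
\newcommand{\step}[1]{\medskip\noindent\underline{\bf #1:} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Blow-up and non-uniqueness\\ for diagonal hyperbolic systems\\ with smooth and monotone data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
\noindent{\small We consider the system $\partial_tu^i+(Au)^i\partial_xu^i=0$ on the line, where $A$ is a constant symmetric positive definite matrix. El Hajj and Monneau proved that nondecreasing data give global continuous solutions, and asked whether these are unique. We show that both regularity and uniqueness fail for $C^\infty$ data. With three equations, the least possible number, the gradient can blow up in finite time although no shock forms. With more equations, a smooth solution can have two continuous continuations past the blow-up time, both satisfying the gradient entropy estimate.}

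\medskip
\noindent{\small{\bf AMS Classification:} 35L45, 35A02, 35B44, 35C06, 35Q74.}\\
{\small{\bf Key words:} Non-uniqueness, self-similar blow-up, non-strictly hyperbolic systems, gradient entropy, dislocation densities.}

\section{Introduction and main results}

\subsection{Setting of the problem}

We study the Cauchy problem for $u=(u^1,\dots,u^M)$:
\begin{equation}\tag{P}\label{P}
\partial_tu^i+(Au)^i\,\partial_xu^i=0\quad\mbox{on }(0,+\infty)\times\R,\quad i=1,\dots,M,\qquad u(0,\cdot)=u_0 .
\end{equation}
A vector function is called nondecreasing if all its components are nondecreasing in $x$. Our examples satisfy:

\medskip
$(HA)$\quad the constant matrix $A$ is symmetric and positive definite;

$(HD)$\quad $u_0$ is $C^\infty$ and nondecreasing, and $\partial_xu_0$ has compact support.

\medskip\noindent
Let $f(w)=w\ln w+1/e$ for $w\ge 1/e$, and $f(w)=0$ for $0\le w\le1/e$.

\begin{defi}{\bf (Admissible solution)}\\
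A bounded, continuous, nondecreasing $u\in W^{1,1}_{loc}$ which solves (\ref{P}) almost everywhere is admissible if, for each $T>0$, it satisfies the gradient entropy estimate
\begin{equation}\label{ent}
\sum_i\int_\R f(\partial_xu^i(t,x))\,dx+\int_0^t\!\!\int_\R A\partial_xu\cdot\partial_xu\le C_T,\qquad 0\le t\le T .
\end{equation}
\end{defi}

\noindent We use the following special case of \cite[Theorem 1.1]{EM08}, \cite[Theorem 1.1]{EM10}.

\begin{theo}{\bf (El Hajj, Monneau)}\label{EM}\\
Assume $(HA)$. If $u_0$ is bounded and nondecreasing with $\partial_xu_0\in L\log L(\R)$, then (\ref{P}) has an admissible solution, with $\|u^i\|_\infty\le\|u^i_0\|_\infty$. The constant $C_T$ and a modulus of continuity of $u$ on $[0,T]\times\R$ depend only on $T$, $A$ and bounds for $\|u_0\|_\infty$ and $\|\partial_xu_0\|_{L\log L}$.
\end{theo}

\subsection{Main results}

For the Burgers equation, smooth nondecreasing data give a unique solution, which stays smooth. Theorem \ref{EM} extends to systems only the absence of shocks. Uniqueness is posed as an open question in \cite{EM08,EM10}, and Lipschitz bounds are obtained in \cite{EM08} only under sign conditions on the entries of $A$. We prove that neither property holds in general.

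\begin{theo}{\bf (Blow-up for three equations)}\label{th1}\\
There is $\alpha_0\in(\frac12,1)$ such that, for each $\alpha\in(\alpha_0,1)$, there are a $3\times3$ matrix satisfying $(HA)$, data satisfying $(HD)$ and a time $T_*>0$ with the following property. Problem (\ref{P}) has a continuous solution on $[0,T_*]\times\R$ which is $C^\infty$ except at $(T_*,0)$, and, with positive constants $c$, $C$, $c_i^\pm$,
$$\frac c{T_*-t}\le\|\partial_xu(t,\cdot)\|_\infty\le\frac C{T_*-t},\qquad u^i(T_*,\pm x)=\pm c_i^\pm x^\alpha\quad(0\le x\le1).$$
\end{theo}

\begin{rem}{\bf (Three is optimal)}\\
Lipschitz solutions are unique \cite[Theorem 7.7]{EM08}, so these data have no Lipschitz solution on $[0,T_*]$. For $M\le2$, Lipschitz nondecreasing data always give Lipschitz solutions on every finite time interval \cite[Theorem 1.5 and Remark 1.6]{EM08}.
\end{rem}

\begin{theo}{\bf (Non-uniqueness for smooth data)}\label{th2}\\
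There are an integer $M$, an $M\times M$ matrix satisfying $(HA)$, data satisfying $(HD)$, and two global admissible solutions $u_{\rm I}$, $u_{\rm II}$ of (\ref{P}) such that, for some $T_*,t_0>0$:

\noindent i) $u_{\rm I}=u_{\rm II}$ for $t\le T_*$, and this function is $C^\infty$ for $t<T_*$;

\noindent ii) $u_{\rm I}(t,0)\ne u_{\rm II}(t,0)$ for $T_*<t\le T_*+t_0$;

\noindent iii) both solutions satisfy the same entropy identity as smooth solutions: with $w=\partial_xu$,
\begin{equation}\label{bal}
\frac d{dt}\int_\R f(w^i)\,dx=-\int_\R\Big(w^i-\frac1e\Big)_+(Aw)^i\,dx,\qquad i=1,\dots,M .
\end{equation}
\end{theo}

\noindent Since $|(w-\frac1e)_+-w|\le\frac1e$ for $w\ge0$, identity (\ref{bal}) gives (\ref{ent}) with the constant computed in \cite{EM08}. So the entropy does not select a solution. Continuity with respect to the data does not select one either.

\begin{cor}{\bf (No continuous selection)}\label{cor}\\
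For the matrix of Theorem \ref{th2}, consider any rule assigning an admissible solution to each datum of Theorem \ref{EM}. It is discontinuous at $u_{\rm I}(T_*,\cdot)$, if differences of data are measured in $H^1(\R)$ and solutions in $L^1_{loc}$.
\end{cor}

\noindent The singularity of Theorem \ref{th1} is self-similar. The entropy dissipation prevents all components from being compressed at one point, but in our profile each one is compressed at a different point. For Theorem \ref{th2}, many such solutions blow up at the same point, with couplings that are inactive until then. Afterwards the couplings produce a feedback loop with two stable states, and both states issue from the singular point.

\subsection{Application to dislocation densities}

The multi-slip model of \cite[Section 8]{EM08} has the form (\ref{P}), with a matrix $\left(\begin{smallmatrix}A&-A\\-A&A\end{smallmatrix}\right)$ where $A$ is symmetric and non-negative. If $u$ solves (\ref{P}), then $(u,0)$ solves this doubled system. Hence no regularity or uniqueness theorem can follow from that structure alone. We do not claim that our matrices come from a particular crystal. The integer $M$ in Theorem \ref{th2} is large and we do not estimate it. We also do not decide whether the vanishing viscosity approximation with fixed data converges.

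\subsection{A brief review of some related literature}

Under strict hyperbolicity, the regularity of monotone solutions goes back to Lax \cite{Lax} for two equations; see Serre \cite{Serre} for rich systems. Bianchini and Bressan \cite{BB} proved well-posedness for small $BV$ data. For strictly hyperbolic diagonal systems with large monotone data, El Hajj and Monneau \cite{EM13} proved uniqueness, and Jourdain and Reygner \cite{JR} constructed stable semigroups. The well-posedness results we know without strict hyperbolicity need sign conditions on the couplings: see \cite{EM08,EM13}, and \cite{EF,CDEFS} for two species.

Chen, Vasseur and Yu \cite{CVY} obtained non-unique continuous solutions of some $2\times2$ conservation laws by convex integration. Their solutions are highly oscillatory, whereas ours are monotone and start from smooth data. Jang, Liu and Masmoudi \cite{JLM} found gradient blow-up with H\"older profiles for the Euler equations near vacuum, based on Burgers profiles.

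Three general ideas are borrowed. Smoothness at a stagnation point quantizes the local exponent of a self-similar profile, as for the Burgers equation \cite{EFo}. Scale invariant singular data are a natural source of non-uniqueness, as in Jia and \v Sver\'ak \cite{JS}. Assembling an equation from parts with separate tasks is inspired by Tao \cite{Tao}.

\subsection{Organization of the paper}

Section 2 contains three lemmas. In Section 3 we construct the blow-up profile and prove Theorem \ref{th1}. In Section 4 we add to it a component supported on a half-line. Section 5 defines the system of Theorem \ref{th2}. In Section 6 we estimate two families of solutions, and in Section 7 we pass to the limit.

\section{Useful results}

From now on the blow-up time is translated to $t=0$. It is convenient to allow affine speeds $Au+c$, with $A$ not necessarily symmetric.

\begin{lem}{\bf (Symmetrization)}\label{sym}\\
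Suppose that $WA$ is symmetric positive definite for some positive diagonal matrix $W$. Then $\tilde u=W(u+A^{-1}c)$ transforms the system with speeds $Au+c$ into (\ref{P}), with a matrix satisfying $(HA)$.
\end{lem}

\noindent Indeed, the new matrix is $AW^{-1}=W^{-1}(WA)W^{-1}$. We call $u$ admissible when $\tilde u$ is.

\begin{lem}{\bf (Backward characteristics)}\label{char}\\
Let $a$ be bounded and continuous on $[\tau,T]\times\R$. Let $y\in W^{1,1}_{loc}$ be a continuous nondecreasing solution of $\partial_ty+a\partial_xy=0$. For each $(t,x)$ there are solutions $X^\pm$ of $\dot X=a(s,X)$, $X(t)=x$, such that
$$y(s,X^-(s))\le y(t,x)\le y(s,X^+(s))\qquad\mbox{for }\tau\le s\le t .$$
\end{lem}

\pf{Lemma \ref{char}}
For $\eta>0$, Peano's theorem gives a solution of $\dot X=a(s,X)+\eta$, $X(t)=x$. For a mollifier $\varphi\ge0$, the function $s\mapsto\int y(s,X(s)+h)\varphi(h)\,dh$ has derivative
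$$\int\big(\dot X(s)-a(s,X(s)+h)\big)\,\partial_xy(s,X(s)+h)\,\varphi(h)\,dh .$$
This is non-negative if the support of $\varphi$ is small. Hence $y(s,X(s))$ is nondecreasing. A uniform limit of these curves as $\eta\to0$ gives $X^-$. Taking $\eta<0$ gives $X^+$. \fin

\noindent Fix a smooth nondecreasing function $\chi$, equal to $x$ on $[-1,1]$, with $\chi'=0$ for $|x|\ge2$.

\begin{lem}{\bf (Localization)}\label{loc}\\
Let $u_*$ be a continuous nondecreasing solution on $(-\infty,0]\times\R$ of a system with affine speeds, smooth except at $(0,0)$. For small $T_*>0$ there is a solution $u$ on $[-T_*,0]\times\R$ with the same properties, such that $u=u_*$ for $|x|\le\frac34$, $u(0,x)=u_*(0,\chi(x))$, and $\partial_xu$ has compact support.
\end{lem}

\pf{Lemma \ref{loc}}
Modify $u_*(0,\chi(x))$ in $|x|<\frac14$ into a smooth nondecreasing function. The classical local theory gives a smooth solution on $[-T_*,0]$ with this final value. It is nondecreasing, because each component is constant along a smooth flow. By finite speed of propagation it equals $u_*$ for $\frac12\le|x|\le\frac34$, if $T_*$ is small. We glue the two solutions there. \fin

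\section{Self-similar solutions and the proof of Theorem \ref{th1}}

Let $0<\alpha<1$ and $\beta=1/(1-\alpha)$. The function
\begin{equation}\label{ss}
u(t,x)=\beta|t|^{\beta-1}U(x/|t|^\beta),\qquad t<0,
\end{equation}
solves the system with speeds $Bu$ if and only if
\begin{equation}\label{prof}
v_i\,U_i'=\alpha U_i,\qquad\mbox{where}\quad v_i(\xi)=\xi+(BU(\xi))_i .
\end{equation}
These equations are invariant under the reflection $U(\xi)\mapsto-U(-\xi)$.

\subsection{The profile near the stagnation points}

\begin{pro}{\bf (Local profile)}\label{local}\\
There is $\alpha_0\in(\frac12,1)$ such that, for each $\alpha\in(\alpha_0,1)$, there are a symmetric positive definite $3\times3$ matrix $B$ and an analytic nondecreasing solution of (\ref{prof}) on $[-33,2]$ such that:

\noindent i) all $U_i$ and $v_i$ are negative at $-33$ and positive on $[1,2]$;

\noindent ii) the vectors $U(1)$, $U'(1)$, $U''(1)$ are linearly independent.
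\end{pro}

\pf{Proposition \ref{local}}
Let $g_2=-\frac5{16}$. With parameters $g_1,\mu,\delta$, set
$$S=U_3-g_1U_1-g_2U_2,\qquad E=\frac12(U_2-U_1)^2+\frac\delta2S^2+\frac\delta{2000}U_1^2,$$
$$v_1=\xi+\mu\frac{\partial E}{\partial U_1},\qquad v_2=\xi+\frac{\partial E}{\partial U_2},\qquad v_3=\xi+S .$$
For $\mu,\delta>0$, the form $E$ is positive definite and Lemma \ref{sym} applies with $W={\rm diag}(1/\mu,1,\delta)$. It is therefore enough to solve $v_iU_i'=\alpha U_i$ with these $v_i$.

\step{Step 1 (An explicit solution)}
Take $\mu=\delta=0$, $\alpha=1$ and $g_1=\frac{47}{48}$, so that $g_1+g_2=\frac23$. Define $\zeta(\xi)$ by $\xi=\zeta^3+\zeta-30$. Then
$$\bar U=\Big(\xi,\ \xi+32,\ \frac23\zeta^3\Big),\qquad\bar S=30-\frac23\zeta,\qquad\bar v=\Big(\xi,\ \xi+32,\ \frac\zeta3(3\zeta^2+1)\Big)$$
is a solution. The functions $\bar v_i$ have simple zeros at $0$, $-32$, $-30$, where $\bar U_i$ vanishes to order $1$, $1$, $3$ respectively. Note that $\zeta(0)=3$ and $\zeta(-32)=-1$.

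\step{Step 2 (Perturbation)}
Let $\Omega\subset\mathbb C$ be a thin open rectangle containing $[-33,2]$, symmetric about $\R$. We choose it so that $\zeta$ is holomorphic near $\bar\Omega$ and the $\bar v_i$ have no other zeros in $\bar\Omega$. Let $\mathcal Y$ be the Banach space of continuous functions on $\bar\Omega$ which are holomorphic in $\Omega$ and real on $\R$. Let $\mathcal X=\{\phi\in\mathcal Y:\phi'\in\mathcal Y\}$. Consider the map
$$(U,\alpha,g_1)\longmapsto\big((v_iU_i'-\alpha U_i)_{i},\ U_2(0)-32,\ U_3(0)-18\big)$$
from $\mathcal X^3\times\R^2$ to $\mathcal Y^3\times\R^2$. It is smooth, jointly with $(\mu,\delta)$, and vanishes at the solution of Step 1.

The operator $\phi\mapsto\bar v_i\phi'$ from $\mathcal X$ to $\mathcal Y$ has one-dimensional kernel and cokernel, and the embedding $\mathcal X\subset\mathcal Y$ is compact. Thus the differential of our map is Fredholm of index zero. An element $(\phi,\dot\alpha,\dot g)$ of its kernel satisfies $\phi_2(0)=\phi_3(0)=0$ and
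$$\xi\phi_1'-\phi_1=\dot\alpha\xi,\qquad(\xi+32)\phi_2'-\phi_1=\dot\alpha(\xi+32),$$
$$\bar v_3\phi_3'+\bar U_3'\,(\phi_3-g_1\phi_1-g_2\phi_2-\dot g\xi)-\phi_3=\dot\alpha\bar U_3 .$$
Taylor expansion at $0$ in the first equation gives $\dot\alpha=0$ and $\phi_1=c\xi$. The second equation at $\xi=-32$ gives $c=0$, and then $\phi_2=0$. With $\psi=(3\zeta^2+1)\phi_3$, the third equation becomes
$$\frac\zeta3\frac{d\psi}{d\zeta}-\psi=2\dot g\,\zeta^2(\zeta^3+\zeta-30).$$
The coefficient of $\zeta^3$ gives $\dot g=0$. So $\psi$ is a multiple of $\zeta^3$, and $\phi_3(0)=0$ gives $\psi=0$. The differential is therefore invertible. The implicit function theorem provides solutions $(U,\alpha,g_1)$ depending smoothly on $(\mu,\delta)$ near $(0,0)$.

\step{Step 3 (Monotonicity)}
By Rouch\'e's theorem, $v_i$ has a single zero $\xi_i$ in $\Omega$. It is simple, real and smooth in the parameters. Similarly, $U_1$, $U_2$, $U_3$ have $1$, $1$, $3$ zeros counted with multiplicity. As $U_i\not\equiv0$ solves the linear equation $v_iU_i'=\alpha U_i$, it can vanish only at $\xi_i$. So both $U_i$ and $v_i$ have the sign of $\xi-\xi_i$ on $[-33,2]$, and $U_i'\ge0$. This gives (i). Property (ii) follows by continuity, since for $\bar U$ the determinant is $-32\bar U_3''(1)\neq0$.

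\step{Step 4 (The exponent)}
Since $\xi_1$ is a simple zero of $U_1$, we have $v_1'(\xi_1)=\alpha$. That is,
$$\alpha=1+\mu\,\Phi(\mu,\delta),\qquad\Phi=\Big(U_1-U_2-\delta g_1S+\frac\delta{1000}U_1\Big)'(\xi_1).$$
For $\mu=0$ we get $\alpha=1$, $\xi_1=0$ and $U_1=c(\delta)\xi$. Also $\Phi(0,0)=0$. Let a dot denote $\partial_\delta$ at $\mu=\delta=0$. Differentiating the second equation gives
$$(\xi+32)\dot U_2'=\dot c\,\xi+g_2\bar S .$$
At $\xi=-32$ and $\xi=0$ this yields $\dot c=g_2\bar S(-32)/32$ and $\dot U_2'(0)=g_2\bar S(0)/32$. Now $\bar S(-32)-\bar S(0)=\frac83$ and $\bar S'(0)=-\frac1{42}$. Therefore
$$\partial_\delta\Phi(0,0)=-\frac5{16}\cdot\frac1{32}\cdot\frac83+\frac{47}{48}\cdot\frac1{42}+\frac1{1000}=-\frac{11}{4032}+\frac1{1000}<0 .$$
Fix $\delta>0$ small, so that $\Phi(0,\delta)<0$. As $\mu$ runs through small positive values, $\alpha$ takes every value in some interval $(\alpha_0,1)$. \fin

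\subsection{Extension to the whole line}

\begin{lem}{\bf (Behaviour at infinity)}\label{ext}\\
Let $B$ be symmetric positive definite, of any size, and let $0<\alpha<1$. Suppose that a solution of (\ref{prof}) has all $U_i$ and $v_i$ positive at some $\xi_0>0$. Then it extends to $[\xi_0,+\infty)$ with these signs. Moreover $U(\xi)=\xi^\alpha Y(\xi^{\alpha-1})$, where $Y$ is smooth up to $0$ and all $Y_i(0)$ are positive.
\end{lem}

\pf{Lemma \ref{ext}}
As long as all $v_i$ are positive, so are the $\rho_i=U_i'$. Put $k_i=1-\alpha+(B\rho)_i$. Differentiating (\ref{prof}) gives $v_i\rho_i'=-\rho_ik_i$. Hence
$$H=\frac12B\rho\cdot\rho+(1-\alpha)\sum_i\rho_i\qquad\mbox{satisfies}\qquad H'=-\sum_i\frac{\rho_ik_i^2}{v_i}\le0 .$$
So $\rho$ is bounded and $v_i\le C\xi$. Also $v_i=\alpha U_i/\rho_i$ stays away from zero. The solution is thus global. Since $\sum\rho_ik_i\ge H\ge(1-\alpha)\sum\rho_i$, the Cauchy--Schwarz inequality gives $\sum\rho_ik_i^2\ge(1-\alpha)H$. Thus $H'\le-\gamma H/\xi$ for some $\gamma\in(0,1)$, and $U=O(\xi^{1-\gamma})$. It follows that
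$$\big(\ln(U_i/\xi^\alpha)\big)'=\frac\alpha{v_i}-\frac\alpha\xi=O(\xi^{-1-\gamma}),$$
so $U_i/\xi^\alpha$ has a positive limit. In the variable $r=\xi^{\alpha-1}$, the function $Y=U/\xi^\alpha$ solves
$$\frac{dY_i}{dr}=\frac{\alpha\beta\,Y_i\,(BY)_i}{1+r(BY)_i}.$$
This equation is regular at $r=0$. \fin

\pf{Theorem \ref{th1}}
Extend the profile of Proposition \ref{local} to $\R$ by Lemma \ref{ext} and its reflection, and define $u$ by (\ref{ss}). For $x\ge2|t|^\beta$ we have $u=\beta x^\alpha Y(|t|x^{\alpha-1})$, and a similar formula holds on the left. So $u$ extends continuously to $t=0$, is smooth away from $(0,0)$, and has the stated final value. Since $|U'|\le C(1+|\xi|)^{\alpha-1}$, the norm $\|\partial_xu(t,\cdot)\|_\infty$ is a positive constant times $1/|t|$. Lemma \ref{loc} and a translation in time end the proof. \fin

\section{A blow-up solution with a one-sided component}

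\begin{pro}{\bf (Elementary block)}\label{block}\\
For each $\alpha\in(\alpha_0,1)$ there are a symmetric positive definite $4\times4$ matrix $B_\alpha$ and a continuous nondecreasing solution $Z_\alpha=(z,y)\in\R^3\times\R$ of the system with speeds $B_\alpha Z$ on $(-\infty,0]\times\R$. It is smooth except at $(0,0)$, and
$$y=0\ \mbox{ for }x\le0,\qquad y(0,x)=x_+^\alpha,\qquad|Z_\alpha(0,x)|\le C|x|^\alpha,\qquad|\partial_xZ_\alpha|\le C|x|^{\alpha-1}.$$
\end{pro}

\noindent We call $z$ the {\it core} of the block and $y$ its {\it terminal}.

\pf{Proposition \ref{block}}
Let $B$, $U$ be as in Proposition \ref{local}. By (ii) there is $\theta\in\R^3$ such that
$$v_0(\xi):=\xi+\theta\cdot U(\xi)=(\xi-1)^2+O(|\xi-1|^3).$$
Choose $N$ so large that $B_\alpha=\left(\begin{smallmatrix}B&\theta\\\theta^T&N\end{smallmatrix}\right)$ is positive definite. For $\xi\le1$, the profile $(U,0)$ solves (\ref{prof}) with this matrix, and it extends to $-\infty$ by Lemma \ref{ext}.

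To the right of $1$, let $y_0>0$ solve $v_0y_0'=\alpha y_0$. It is increasing and vanishes to infinite order at $1$. We look for a profile $(U+V,\,y_0e^\psi)$ on $(1,1+\eta]$. Let $\Theta_i(\xi,z,y)=\alpha z_i/(\xi+(Bz)_i+\theta_iy)$, which is smooth near $(1,U(1),0)$. It suffices to solve
$$V(\xi)=\int_1^\xi\big[\Theta(\cdot,U+V,y_0e^\psi)-\Theta(\cdot,U,0)\big],\qquad\psi(\xi)=\alpha\int_1^\xi\Big[\frac1{v_0+\theta\cdot V+Ny_0e^\psi}-\frac1{v_0}\Big].$$
Use the norm $\sup(|V|/y_0+|\psi|)$. On its unit ball, the size and the Lipschitz constant of the right-hand side are at most $C\eta+C\int_1^{1+\eta}y_0/v_0^2$. This tends to zero with $\eta$, so there is a fixed point.

The functions $V$ and $y_0e^\psi$ vanish to infinite order at $1$, and $v_4\ge v_0/2\ge(\xi-1)^2/4$. Differentiating the equations repeatedly, we see that all their derivatives vanish to infinite order too. The profile is therefore $C^\infty$ across $\xi=1$. Just to the right of $1$, all four components and all four $v_i$ are positive. Lemma \ref{ext} extends the profile to $+\infty$. We conclude as for Theorem \ref{th1}, and normalize $y(0,\cdot)$ by the scaling $Z\mapsto\lambda Z(\lambda t,x)$. \fin

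\section{Construction of the system}

The system has three kinds of blocks. For $t>0$, a chain of {\it relays} turns a constant speed into a speed of order $t^{\beta-1}$. This speed translates the {\it screens}, whose sum imitates prescribed self-similar velocity fields. These fields act on the {\it gates}, which are the part with two stable states.

\subsection{Choice of the constants}

Fix $\sigma\in(\alpha_0,1)$, and set $b_0=1$ and $b_{\ell+1}=1+\sigma b_\ell$. Then $b_\ell$ increases to $1/(1-\sigma)$. Choose $K$ such that
$$\beta:=b_K,\qquad\alpha:=1-1/\beta\qquad\mbox{satisfy}\qquad\alpha_0<\alpha<\sigma .$$
In particular $\beta>2$. Set $\Gamma=2^\beta$ and $m=1000\beta$, and choose $R$ and $F$ with
\begin{equation}\label{R}
(R/2)^{1-\alpha}\ge8\Gamma,\qquad(R/2)^\alpha\ge16m\Gamma,\qquad F=mR .
\end{equation}
Let $(k_1,k_2,k_3,k_4)=(-5,-3,5,5)$, $J_1=[1,2]$ and $J_2=[3,4]$. Choose continuous functions $h_1,\dots,h_4$ on $[-5,+\infty)$ such that
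\begin{equation}\label{h}
\begin{array}{ll}
h_i(k_i)=F,\quad h_i\le0\mbox{ on }[R/2,R],\quad h_i=0\mbox{ on }[R,+\infty)&\quad(i=1,\dots,4),\\[3pt]
h_i=-F\mbox{ on }[k_i+1,R/2]\setminus J_i,\quad\max_{J_i}h_i=m/4&\quad(i=1,2).
\end{array}
\end{equation}
There are finitely many $d_n\in[-5,R]$ and $c_{in}\in\R$ such that
\begin{equation}\label{app}
\Big|h_i(\xi)+\sum_nc_{in}(d_n-\xi)_+^\alpha\Big|\le\frac12\qquad\mbox{for }\xi\ge-5 .
\end{equation}
Indeed, for $c\in[-5,R]$ and $\xi\ge-5$, the integral $\int_{-5}^c(r-\xi)_+^\alpha(c-r)^{-\alpha}dr$ is a positive constant times $(c-\xi)_+$. So the uniform closure of the span of the $(d-\xi)_+^\alpha$, $d\in[-5,R]$, contains every continuous piecewise affine function vanishing on $[R,+\infty)$.

Finally, set
$$G=\frac23\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad\|G\|=\frac{2\sqrt2}3<1 .$$
The bound $\|G\|<1$ will give positive definiteness. The feedback will only see $G$ with its last entry replaced by $0$, and that matrix maps $(15,9)$ to the larger vector $(16,10)$.

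\subsection{The equations}

Each block has a sign $\pm$, an exponent $\nu$, a level and a rank. We name it after its terminal.
\begin{center}
\begin{tabular}{l|c|c|c|l}
terminal&$\nu$&level&rank&principal speed of the terminal\\\hline
relay $q_0^\pm$&$\sigma$&$0$&$0$&$\mp1$\\
relay $q_\ell^\pm$, $1\le\ell<K$&$\sigma$&$\ell$&$\ell$&$b_\ell\,q_{\ell-1}^\mp$\\
screen $r_n^\pm$&$\alpha$&$K$&$K$&$\beta d_n\,q_{K-1}^\mp$\\
gate $p_i^\pm$, $1\le i\le4$&$\alpha$&$K$&$K+1$&$\lambda_i^\pm+\sum_nc_{in}r_n^\mp$
\end{tabular}
\end{center}
Here, with $D^\pm=(p_1^\pm-p_3^\pm,\ p_2^\pm-p_4^\pm)$,
$$(\lambda_1^\pm,\lambda_2^\pm)=D^\pm+GD^\mp,\qquad(\lambda_3^\pm,\lambda_4^\pm)=-(\lambda_1^\pm,\lambda_2^\pm).$$
The cores of $q_0^\pm$ have principal speed $\mp1$. All other cores have principal speed $0$. The actual speeds are the principal ones plus the following {\it small terms}, where $0<\e\le1$:
\begin{itemize}
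\item in each block $Z=(z,y)$ of exponent $\nu$, we add $\e B_\nu Z$;
\item if the principal speed of a terminal $y$ contains $c\,y'$, where $y'$ is a terminal of rank one less, we add $\e^4c\,y$ to the speed of $y'$.
\end{itemize}
We call the resulting system $(P_\e)$. Its speeds have the form $Au+c$. It is invariant under $x\mapsto-x$, $u\mapsto-u$, combined with the exchange of the signs $\pm$.

\begin{lem}{\bf (Positive definiteness)}\label{pos}\\
For small $\e$, Lemma \ref{sym} applies to $(P_\e)$.
\end{lem}

\pf{Lemma \ref{pos}}
Give each component the weight $\e^{4\,{\rm rank}}$, and let $W$ be the diagonal matrix of weights. The $\lambda_i^\pm$ are the partial derivatives of $\frac12|D^+|^2+\frac12|D^-|^2+D^+\cdot GD^-$, which is non-negative since $\|G\|<1$. So $WA$ is symmetric. The matrix $W^{-1/2}(WA)W^{-1/2}$ is the sum of the Hessian of this form, of the diagonal blocks $\e B_\nu$, and of entries of size $O(\e^2)$. It is positive definite for small $\e$. \fin

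\subsection{The solution before blow-up}

For $t\le0$, define $u_*$ by giving each block of sign $\pm$ and exponent $\nu$ the value
$$\pm Z_\nu(\e t,\pm x)\quad\mbox{at levels }\ge1,\qquad\qquad\pm Z_\nu(\e t,t\pm x)\quad\mbox{at level }0 .$$
This solves $(P_\e)$. Indeed $D^\pm\equiv0$, so all $\lambda_i^\pm$ vanish. Every other coupling between different blocks contributes a product $y'\partial_xy$ of terminals of opposite signs. Such a product is zero, because terminals of sign $+$ vanish for $x\le0$ and those of sign $-$ vanish for $x\ge0$.

Lemma \ref{loc} gives a solution on $[-T_*,0]\times\R$ whose initial value satisfies $(HD)$. Its final value
$$\bar u(x)=u_*(0,\chi(x))$$
does not depend on $\e$. For $|x|\le1$, the terminals of $\bar u$ equal $\pm(\pm x)_+^\nu$, and all components satisfy $|\bar u^j|\le C_0|x|^\alpha$. Since $\alpha>\frac12$, the derivative $\partial_xu(t,\cdot)$ is bounded in $L^2(\R)$ for $-T_*\le t\le0$.

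\section{Uniform {\it a priori} estimates after blow-up}

\subsection{Two families of data}

Call a component {\it passive} if it is not one of the eight terminals $p_i^\pm$. For a passive component $u^j$ of level $\ell$, write $b=b_\ell$. Set $\gamma=\mp1$ for $q_\ell^\pm$ and for the cores of $q_0^\pm$, set $\gamma=\mp d_n$ for $r_n^\pm$, and set $\gamma=0$ otherwise. At a small time $\tau>0$ we prescribe
$$u^j(\tau,x)=\bar u^j(x-\gamma\tau^b).$$
For the gates we use the variables
$$P_i^\pm(t,\xi)=\pm\,t^{1-\beta}p_i^\pm(t,\pm\xi t^\beta),$$
which are nondecreasing in $\xi$. We prescribe $P_i^\pm(\tau,\xi)=\phi_i(\xi)$ where $\xi\tau^\beta\le1$, and keep the values of $\bar u$ elsewhere. The $\phi_i$ are fixed, locally Lipschitz and nondecreasing, with $\phi_i=0$ for $\xi\le k_i$ and $\phi_i=\xi^\alpha$ for $\xi\ge R/2$. We consider two choices:

\medskip
{\it Type I:}\quad $\phi_1=\phi_2=0$ for $\xi\le5$.

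{\it Type II:}\quad $\phi_i(k_i+1)\ge16m$ for $i=1,2$.

\medskip\noindent
The second is possible by (\ref{R}). In both cases the data are nondecreasing, and their difference with $\bar u$ tends to $0$ in $H^1(\R)$ as $\tau\to0$. For the gates, this holds because the squared $L^2$ norm of the derivative of the modification is $O(\tau^{\beta-2})$.

\begin{pro}{\bf (Separation of the two families)}\label{sep}\\
If $\e$ and $t_0$ are small enough, then for all $0<\tau<t\le t_0$, every admissible solution of $(P_\e)$ with the above data at time $\tau$ satisfies
$$p_1^+(t,0)=0\quad\mbox{for type I},\qquad\qquad p_1^+(t,0)\ge15m\,t^{\beta-1}\quad\mbox{for type II}.$$
\end{pro}

\subsection{Proof of Proposition \ref{sep}}

By Lemma \ref{char}, each component stays in the range of its data. So $P_i^\pm\ge0$, and all speeds are bounded by a constant $V$ independent of $\e$ and $\tau$. We work in
$$\Delta=\{(t,x):\ \tau\le t\le t_0,\ |x|\le V(2t_0-t)\}.$$
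This set contains the backward characteristics issued from its points. For small $t_0$, it contains all points with $\tau\le t\le t_0$ and $|x|\le Rt^\beta$. We write $o(1)$ for quantities which tend to $0$ as $(\e,t_0)\to0$, uniformly in $\tau$, in the point of $\Delta$ and in the solution.

Let $L=C_0(2+\max|\gamma|)+1$. Let $t^*\le t_0$ be the largest time such that, in $\Delta\cap\{t\le t^*\}$,
\begin{equation}\label{boot}
|u^j|\le L(|x|+t^b)^\alpha\ \mbox{ for passive components},\qquad P_i^\pm\le\Gamma\max(\xi,R)^\alpha .
\end{equation}
These inequalities are strict at $t=\tau$. In Steps 1--3 we work with $t\le t^*$ and show that they remain strict.

\step{Step 1 (The passive components)}
The small terms in the speed of a component of level $\ell$ involve only components of level at least $\ell$. Since $b=b_\ell\le\beta$, we have $\alpha b\ge b-1$. By (\ref{boot}), these terms are therefore $O(\e)(t^{b-1}+|x|^\alpha)$.

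We prove by induction on the level that each passive component, with speed $a^j$, satisfies
\begin{equation}\label{sp}
a^j=\gamma\,b\,t^{b-1}+o(1)(t^{b-1}+|x|^\alpha),
\end{equation}
\begin{equation}\label{tr}
u^j(t,x)=\bar u^j(x-\gamma t^b+\mathcal E),\qquad|\mathcal E|\le o(1)(|x|+t^b).
\end{equation}
Estimate (\ref{sp}) is clear at level $0$ and for all cores.

Next, (\ref{sp}) implies (\ref{tr}). Let $X$ be a backward characteristic from $(t,x)$, and let $\bar X=\max|X|$. Young's inequality gives $t\bar X^\alpha\le t^\beta+\bar X\le t^b+\bar X$. Integrating (\ref{sp}), we get
$$|X(s)-\gamma s^b-(x-\gamma t^b)|\le o(1)(t^b+\bar X)\qquad(\tau\le s\le t).$$
Hence $\bar X\le C(|x|+t^b)$. Lemma \ref{char} with $s=\tau$ and the continuity of $\bar u^j$ give (\ref{tr}).

Finally, suppose that (\ref{tr}) holds at a level $\ell<K$. We have $\sigma b_\ell=b_{\ell+1}-1$, and $|x|^\sigma=o(1)|x|^\alpha$ in $\Delta$. Therefore
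$$q_\ell^\pm=\pm(t^{b_\ell}\pm x\pm\mathcal E)_+^\sigma=\pm t^{b_{\ell+1}-1}+o(1)(t^{b_{\ell+1}-1}+|x|^\alpha).$$
By the table of principal speeds, this gives (\ref{sp}) at level $\ell+1$. The induction is complete.

By (\ref{tr}), the first inequality in (\ref{boot}) holds with $L-1$ in place of $L$.

\step{Step 2 (The characteristics of the gates)}
By symmetry we only treat the sign $+$. Let $\xi=x/t^\beta$. From (\ref{tr}),
$$r_n^-=t^{\beta-1}\big[-(d_n-\xi)_+^\alpha+o(1)(1+|\xi|)^\alpha\big].$$
We now fix $\e$ and $t_0$ small enough. By (\ref{app}), the characteristics of $p_i^+$ satisfy, for $\xi\ge-5$,
\begin{equation}\label{xi}
t\dot\xi=-\beta\xi+h_i(\xi)+\Lambda_i+\varrho_i,\qquad|\varrho_i|\le(1+|\xi|)^\alpha .
\end{equation}
Here $\Lambda_i=t^{1-\beta}\lambda_i^+$, that is, $\Lambda_{i+2}=-\Lambda_i$ and
$$\Lambda_i=(P_i^+-P_{i+2}^+)(t,\xi)-\sum_{j=1,2}G_{ij}(P_j^--P_{j+2}^-)(t,-\xi),\qquad i=1,2 .$$
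For $-5\le\xi\le R$, (\ref{boot}) and (\ref{R}) give $|\Lambda_i|\le3\Gamma R^\alpha\le R$. Hence
\begin{equation}\label{fast}
|t\dot\xi-h_i(\xi)|\le F/2\qquad\mbox{for }-5\le\xi\le R .
\end{equation}
In particular $\dot\xi>0$ at $\xi=k_i$. So a backward characteristic starting in $\{\xi\le k_i\}$ stays there, and Lemma \ref{char} gives
\begin{equation}\label{kill}
P_i^\pm=0\qquad\mbox{for }\xi\le k_i .
\end{equation}

\step{Step 3 (The outer region)}
For $\xi\ge R/2$, the terms $P_j^-(t,-\xi)$ vanish by (\ref{kill}). Thus $|\Lambda_i+\varrho_i|\le4\Gamma\xi^\alpha$. Since $h_i\le0$ there, (\ref{R}) gives $\dot\xi<0$. So $\xi$ increases along a backward characteristic $X$ issued from such a point $(t,x)$.

The speed of $X$ is at most $4\Gamma X^\alpha$, so $\frac d{ds}X^{1-\alpha}\le4\Gamma$. If $\xi\ge R$, then $h_i=0$ along $X$ and also $\frac d{ds}X^{1-\alpha}\ge-4\Gamma$. By (\ref{R}) we have $4\Gamma t\le\frac12x^{1-\alpha}$. Hence $X(\tau)^{1-\alpha}\ge\frac12x^{1-\alpha}$, and $X(\tau)^{1-\alpha}\le\frac32x^{1-\alpha}$ if $\xi\ge R$. Since $p_i^+(\tau,X(\tau))=X(\tau)^\alpha$, Lemma \ref{char} yields
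\begin{equation}\label{out}
P_i^\pm(t,R/2)\ge\Gamma^{-1}(R/2)^\alpha\ge16m,\qquad P_i^\pm(t,\xi)\le(3/2)^\beta\xi^\alpha\ \mbox{ for }\xi\ge R .
\end{equation}
By monotonicity in $\xi$, the second inequality in (\ref{boot}) is strict. By continuity $t^*=t_0$, and (\ref{xi})--(\ref{out}) hold in all of $\Delta$.

For $|\xi|\le5$, (\ref{kill}) now gives
\begin{equation}\label{La}
\Lambda_1=P_1^+(t,\xi)-\tfrac23(P_1^-+P_2^-)(t,-\xi),\qquad\Lambda_2=P_2^+(t,\xi)-\tfrac23(P_1^--P_2^-)(t,-\xi).
\end{equation}

\step{Step 4 (Type I: the gates stay closed)}
Suppose that $P_j^\pm(s,0)\le m/8$ for $j=1,2$ and $\tau\le s\le t$. For $i=1,2$, let $\xi_i\in J_i$ be a point where $h_i=m/4$. At this point (\ref{La}) gives $\Lambda_i\ge-m/6$. Hence, by (\ref{xi}),
$$s\dot\xi\ge\frac m4-\frac m6-4\beta-5>0 .$$
As in Step 2, we deduce that $P_i^\pm(s,\xi)=0$ for $\xi\le\xi_i$ and $s\le t$. This improves the assumption, which holds strictly at time $\tau$. By continuity, $P_i^\pm(t,0)=0$ up to time $t_0$.

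\step{Step 5 (Type II: the gates stay open)}
Let $n_1=15$ and $n_2=9$. Suppose that
\begin{equation}\label{open}
P_j^\pm(s,k_j+1)\ge n_jm\qquad\mbox{for }j=1,2\mbox{ and }\tau\le s\le t .
\end{equation}
This holds strictly at time $\tau$. If $\xi\in J_1$, then $-\xi\ge-2$, so $P_1^-(s,-\xi)\ge15m$ and $P_2^-(s,-\xi)\ge9m$. If $\xi\in J_2$, then $-4\le-\xi\le-3$, so $P_1^-(s,-\xi)\ge15m$, while $P_2^-(s,-\xi)=0$ by (\ref{kill}). In both cases (\ref{La}) gives
\begin{equation}\label{gain}
\Lambda_i\le P_i^+-(n_i+1)m\qquad\mbox{on }J_i .
\end{equation}

We claim that $P_i^+(t,k_i+1)>(n_i+\frac14)m$. Assume the contrary, and follow backward the curve $X^-$ of Lemma \ref{char} issued from this point. For $s\ge\tau$ with $\ln(t/s)\le10/m$, we have along it
\begin{equation}\label{low}
P_i^+\le(t/s)^{\beta-1}(n_i+\tfrac14)m\le e^{1/100}(n_i+\tfrac14)m<(n_i+\tfrac12)m .
\end{equation}
When the curve is in $J_i$, (\ref{xi}), (\ref{gain}) and (\ref{low}) give
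$$s\dot\xi\le\frac m4-\frac m2+5\le-\frac m8 .$$
On the rest of $[k_i+1,R/2]$, (\ref{fast}) gives $s\dot\xi\le-F/2$. So $\xi$ increases as $s$ decreases. The curve crosses $[k_i+1,R/2]$ while $\ln s$ decreases by at most $8/m+2R/F=10/m$, unless it first reaches $s=\tau$. If it reaches $\xi=R/2$, then $P_i^+\ge16m$ there by (\ref{out}). If it first reaches $s=\tau$, then $P_i^+\ge16m$ there by the choice of the data. Both alternatives contradict (\ref{low}), which proves the claim.

By symmetry and continuity, (\ref{open}) holds up to time $t_0$. In particular $P_1^+(t,0)\ge P_1^+(t,-4)\ge15m$. \fin

\section{Passage to the limit and the proof of Theorem \ref{th2}}

Fix $\e$ and $t_0$ as in Lemma \ref{pos} and Proposition \ref{sep}. Through Lemma \ref{sym}, we regard $(P_\e)$ as a system (\ref{P}) satisfying $(HA)$.

\pf{Theorem \ref{th2}}
\step{Step 1 (Two continuations)}
For each type, Theorem \ref{EM} gives admissible solutions $u^\tau$ on $[\tau,+\infty)\times\R$. Their data are bounded, with derivatives bounded in $L^1\cap L^2$, hence in $L\log L$. So the functions $u^\tau(\tau+\cdot,\cdot)$ are uniformly bounded, are locally equicontinuous, and satisfy (\ref{ent}) uniformly in $\tau$. By $(HA)$, their space derivatives are bounded in $L^2((0,T)\times\R)$ for each $T$.

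Along a sequence $\tau\to0$, they converge locally uniformly, and their derivatives converge weakly in $L^2$. This is enough to pass to the limit in the equation. Estimate (\ref{ent}) is preserved by convexity. We obtain two admissible solutions with initial value $\bar u$. By Proposition \ref{sep}, for $0<t\le t_0$, the first has $p_1^+(t,0)=0$ and the second has $p_1^+(t,0)\ge15m\,t^{\beta-1}$.

We join each of them to the solution on $[-T_*,0]$ of Subsection 5.3, and translate time by $T_*$. This gives admissible solutions $u_{\rm I}$, $u_{\rm II}$ satisfying (i) and (ii).

\step{Step 2 (The entropy identity)}
For either solution, $w^i=\partial_xu^i$ solves $\partial_tw^i+\partial_x(a^iw^i)=0$ with $a^i=(Au)^i$. Both $w^i$ and $\partial_xa^i$ belong to $L^2((0,T)\times\R)$. They have compact support in $x$, by Lemma \ref{char}. The commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} states that, under this integrability, the error made by mollifying the equation in $x$ tends to zero in $L^1_{loc}$. Therefore
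$$\partial_t\Psi(w^i)+\partial_x\big(a^i\Psi(w^i)\big)+\big(w^i\Psi'(w^i)-\Psi(w^i)\big)\partial_xa^i=0$$
for every $C^1$ function $\Psi$ which is affine at infinity. Take $\Psi(0)=0$ and $\Psi'=\min(f',n)$. Then $0\le w\Psi'-\Psi\le w$, and this expression tends to $(w-\frac1e)_+$ as $n\to+\infty$. Integration in $x$ and dominated convergence give (\ref{bal}). \fin

\pf{Corollary \ref{cor}}
The data of both types converge to $\bar u$ in the $H^1$ distance. Proposition \ref{sep} applies to every admissible solution issued from them, in particular to the selected ones. Since $p_1^+$ is nondecreasing and non-negative, its values for type I vanish on $\{x\le0\}$. For type II, (\ref{open}) gives $p_1^+\ge15m\,t^{\beta-1}$ on $\{x\ge-4t^\beta\}$ for $\tau\le t\le t_0$. After the time shift by $\tau$, the two families thus cannot have the same limit in $L^1_{loc}$. \fin

\end{document}
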